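\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\F{{\cal F}}
\def\LL{{\cal L}}
\def\al{\alpha}
\def\e{\varepsilon}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\one{{\bf 1}}
\def\pf{\noindent{\it Proof.}\ }
\def\beqn{\begin{equation}}
\def\eeqn{\end{equation}}

\begin{document}

\begin{center}
{\bf The number of ends of long-range diffusion-limited aggregates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip4mm\noindent
{\it running head}: ends of long-range aggregates

\vskip2mm\noindent
{\it key words}: diffusion-limited aggregation; escape from a finite set; harmonic measure; aggregation tree; competing growth

\vskip2mm\noindent
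{\it AMS Subject classification (2020)}: Primary 60K35, Secondary 60G50, 60J45.

\begin{abstract}
We consider diffusion-limited aggregation on $\Z^d$ driven by a symmetric random walk with step probabilities comparable to $|x|^{-d-\al}$, and the tree in which each particle is joined to the one it sticks to. We prove that this tree has exactly one end, and that two competing colours never coexist, if $d/2<\al<2$ or if $d=1$ and $2\le\al<3$. If $\al<2\wedge(d/2)$ and the walk is sufficiently spread out, the tree has infinitely many ends. On $\Z$ the one-ended range thus reaches from $1/2$ to $3$, beyond which there are two ends by the work of Amir. The proof of one-endedness starts from a comparison, uniform over finite sets, between the harmonic function of the killed walk and its probability of escape.
\end{abstract}

\begin{center}{\sc Contents}\end{center}

1.\, Introduction and main results

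2.\, Preliminaries

3.\, The function $u_A$ and escape from $A$

4.\, Screening

5.\, Confinement of lines of descent

6.\, Proof of Theorem 1

7.\, The case $\al<d/2$

8.\, Appendix

References

\section{Introduction and main results}

The subject of this paper is the genealogy of diffusion-limited aggregation (DLA) with long jumps. DLA goes back to Witten and Sander \cite{WS}. Its long-range version on $\Z$ was introduced by Amir, Angel, Benjamini and Kozma, and the growth of its diameter is estimated in \cite{AABK} and \cite{AAK}. Since every particle sticks to a definite earlier one, the aggregate is a tree. Amir \cite{A} raised the problem of finding the degrees and the number of ends of this tree, that is, the number of infinite arms of the aggregate. He related it to coexistence in a competition of colours and gave partial answers. For walks with more than three moments he found a renewal structure, which forces exactly two ends, and he showed that this structure is absent for tail exponents between $2$ and $3$. We know of no earlier determination of the number of ends for tail exponents between $1/3$ and $3$, nor in higher dimensions. We shall show that on $\Z$ there is just one end for every exponent between $1/2$ and $3$, and that the bound $1/2$ cannot be lowered.

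Our starting point is an idea of Uchiyama \cite{U}. He reads the harmonic function $u_A$ of the walk killed on a finite set $A$ as a probability of escape from $A$ to an intermediate distance, multiplied by a factor belonging to that distance. The tools for this are optional stopping and an estimate of the overshoot. In \cite{U} the set $A$ is fixed and the variance is finite. The same function $u_A$ governs the growth of DLA, and we shall use the idea in a form which gives up the constant but is uniform in $A$.

Let $S_n$ be a random walk on $\Z^d$ whose step distribution $p$ is symmetric and satisfies, for some $\al>0$,
\beqn\label{p}
p(x)\asymp |x|^{-d-\al}\qquad(x\ne0).
\eeqn
Here $|x|$ is the maximum norm and $\asymp$ indicates that the ratio lies between two positive constants. We take $p(0)=0$, since an atom at the origin has no effect on the aggregate. Put $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$ and $\LL h=p*h-h$.

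Let $A$ be finite and non-empty. If the walk is transient, put
$$e_A(x)=P_x[S_n\notin A\mbox{ for all }n\ge0],\qquad u_A=e_A\Big/\sum_{\xi\in A}p*e_A(\xi).$$
If it is recurrent (for us this means $d=1$, $\al\ge1$), put $u_A=0$ on $A$ and $u_A=\frac12(g_A^++g_A^-)$ off $A$, where $g^\pm_A$ are the Green functions of the killed walk with pole at $\pm\infty$ (cf.\ \cite[Section 30]{S}). In both cases
\beqn\label{harm}
u_A\ge0,\qquad u_A=0\ \mbox{ on }A,\qquad \LL u_A=H_A,
\eeqn
where $H_A$ is a probability on $A$, the harmonic measure from infinity.

The aggregates $A_0\subset A_1\subset\cdots$ are defined as in \cite{AABK}, \cite{AAK}. Given $A_n=A$, a pair $\xi\in A$, $x\notin A$ is chosen with probability
\beqn\label{glue}
p(x-\xi)u_A(x),
\eeqn
and $A_{n+1}=A\cup\{x\}$. We call $\xi$ the {\it parent} of $x$ and $|x-\xi|$ the length of the edge $(\xi,x)$. When $A_0=\{0\}$ these edges form the {\it aggregation tree}. Its {\it ends} are the infinite lines of descent from $0$. In the competition the points of $A_0$ are coloured, and each new point takes the colour of its parent.

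\begin{Thm}\label{thm1} Suppose that either $d/2<\al<2$, or $d=1$ and $2\le\al<3$.

{\rm (i)} For every finite $A_0$ and every colouring of it by two colours, with probability one only one of the colours is taken by infinitely many points.

{\rm (ii)} With probability one the aggregation tree is locally finite and has exactly one end.
\end{Thm}

For $r\ge1$ put $w_r(x)=r^\al(r+|x|)^{-d-\al}$.

\begin{Thm}\label{thm2} Let $\al<2\wedge(d/2)$ and $0<c_0<1$. There exists $\rho_0=\rho_0(d,\al,c_0)$ such that if
\beqn\label{spread}
c_0w_\rho(x)\le p(x)\le w_\rho(x)/c_0\qquad(x\ne0)
\eeqn
for some $\rho\ge\rho_0$, then with probability one the aggregation tree is locally finite and has infinitely many ends.
\end{Thm}

{\sc Remark 1.} (a)\, On $\Z$ the number of ends is therefore
$$\left\{\begin{array}{ll}
\infty\quad&\mbox{if $\al<1/2$ and the walk is sufficiently spread out},\\
1&\mbox{if $1/2<\al<3$},\\
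2&\mbox{if $\al>3$},\end{array}\right.$$
the last line being due to the renewal structure of \cite{A}. Neither the onset of recurrence nor that of finite variance changes the answer. For $2<\al<3$ the aggregate grows at its two extremities, but long jumps keep attaching one extremity to the family of the other.

(b)\, The critical values $\al=d/2$ and $\al=3$ are not settled here, nor is the case $d\ge2$, $\al\ge2$. We expect Theorem \ref{thm2} to hold without the condition $\rho\ge\rho_0$, but have no proof of this.

(c)\, Several ingredients have predecessors. Proposition \ref{fact} is a lattice form of the factorization behind the boundary Harnack inequality for jump processes \cite{BKK}, \cite{BKuK}. Bounding the growth of DLA by counting lines of descent is due to Kesten \cite{K}. The picture of remote particles founding aggregates of their own comes from \cite{AAK}, where these are coupled exactly with independent copies if $\al<1/3$; we use no such coupling. The halving of time in Section 7.1 is modelled on long-range percolation \cite{B} and long-range dispersal \cite{HF}.

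\vskip2mm
The proof of Theorem \ref{thm1} runs as follows. For a fixed $A\subset\Z$ and finite variance $\sigma^2$, the probability of leaving $(-R,R)$ before entering $A$ is asymptotic to $\sigma^2u_A(x)/R$ \cite[Section 3.2]{U}. In our substitute for this formula the factor $R/\sigma^2$ is replaced by a weighted average of $u_A$ on the scale $R$. Suitably normalized, this average is called the {\it exposure}, and it serves as a clock for the growth on that scale. An occupied cube becomes hard to escape from after a bounded amount of exposure, and we deduce that the total exposure it ever receives has bounded mean. A family which receives little exposure cannot travel far. Finally, at a cost in probability that is independent of the scale, the majority colour can be made to scatter particles all round the aggregate. Their offspring screen the other colour for ever.

Section 2 collects known estimates, and Section 3 treats $u_A$. The three steps just described occupy Sections 4, 5 and 6. Theorem \ref{thm2} is proved in Section 7, with a bound on the Green function deferred to Section 8.

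\section{Preliminaries}

Until Section 7 the letters $c,C,C_0,\ldots$ denote positive constants depending only on $p$. We write $\sharp A$ for the cardinality of $A$, and $\bar h(Q)$ for the average of a function $h$ over $Q$. Two cases are distinguished:
$$\mbox{(I)}\quad \al<2\mbox{ and }\al\le d;\qquad\qquad\mbox{(II)}\quad d=1\mbox{ and }1<\al<3.$$
Together they cover both theorems. For $r\ge1$ put
$$m(r)=\left\{\begin{array}{ll}r^{\al/2}&(\al\le d/2),\\ r^{d/2}&(d/2<\al<2),\\ (r\log er)^{1/2}\quad&(\al=2),\\ r^{(\al-1)/2}&(2<\al<3).\end{array}\right.$$
In case (I) define $\zeta$ by $m(r)=r^{\al-\zeta}$, so that $\zeta\ge\al-d/2$. In case (II) put $\zeta=\frac34\vee\frac{\al-1}2$. In both cases $0<\zeta<1$.

Let $\psi(r)=\sum_x p(x)(1\wedge|x|/r)^2$. The characteristic function $\phi$ of $p$ satisfies $1-\phi(\theta)\asymp\psi(1/|\theta|)$ for $|\theta|\le\pi$, and
\beqn\label{mpsi}
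m(r)^2\asymp r^{d+\al}\psi(r)\qquad\mbox{if }\al>d/2.
\eeqn
By dilating a smooth bump function we get $\chi$ with $\one_{B(x,r/2)}\le\chi\le\one_{B(x,r)}$. By Taylor's formula and the symmetry of $p$ it satisfies
\beqn\label{cut}
|\LL\chi(y)|\le C\psi(r)(1+|y-x|/r)^{-d-\al}.
\eeqn

{\bf Transition probabilities in case (I).} Bass and Levin \cite[Theorem 1.1]{BL} proved that $p^n(x)\asymp n^{-d/\al}\wedge n|x|^{-d-\al}$ for $n\ge2$, where $p^n$ is the $n$-step distribution. Let $Y_t$ be the walk run in continuous time at rate one and $q_t$ the law of $Y_t-Y_0$. Then
\beqn\label{heat}
q_{r^\al}\asymp w_r\quad(r\ge1),\qquad q_t\le eq_1\quad(t\le1).
\eeqn
Fourier inversion gives $|q_{r^\al}(x+y)-q_{r^\al}(x)|\le C|y|r^{-d-1}$. Use this for $|x|\le Mr$, use (\ref{heat}) for $|x|>Mr$, and optimize over $M$. The result is
\beqn\label{tv}
\sum_x|q_{r^\al}(x+y)-q_{r^\al}(x)|\le C(|y|/r)^c.
\eeqn

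{\bf Potential function in case (II).} The function
$$a(x)=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos x\theta}{1-\phi(\theta)}d\theta$$
satisfies $\LL a=\one_{\{0\}}$, and the Green function of the walk killed at $0$ equals $2a(x)$ at $(x,x)$ \cite[Sections 28, 29]{S}. The estimate of $1-\phi$ shows that
\beqn\label{pot}
a(x)\asymp\frac{|x|^\al}{m(|x|)^2},\qquad a(x)\le C\Big(\frac{|x|}{|y|}\Big)^ca(y)\qquad(1\le|x|\le|y|).
\eeqn

{\bf Sums of adapted variables.} Let $z_n\ge0$ be adapted to a filtration $(\F_n)$. Suppose that at most $k$ of the events $D_n\in\F_{n+1}$ can occur and that $P[D_n|\F_n]\ge z_n$. Then $E\sum z_n\le k$. We refer to this as {\it compensation}. The next lemma is the discrete form of Khas'minskii's lemma.

\begin{lem}\label{khas} If $E[\sum_{k\ge n}z_k|\F_n]\le T$ for all $n$, then $E\exp(\sum z_n/2T)\le2$. Hence the maximum of $N$ such sums has mean at most $2T\log 2N$.
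\end{lem}
\pf We have $(\sum z_n)^j\le j!\sum_{n_1\le\cdots\le n_j}z_{n_1}\cdots z_{n_j}$. Successive conditioning bounds the mean of the right side by $j!\,T^j$. The last assertion follows by Jensen's inequality. \qed

\begin{lem}\label{order} Suppose that $\sum z_n\le\de$, and that the events $D_n^j\in\F_{n+1}$ satisfy $P[D^j_n|\F_n]\le z_n$. Then the probability that $D^1_{n_1},\ldots,D^N_{n_N}$ all occur for some $n_1<\cdots<n_N$ is at most $\de^N/N!$.
\end{lem}
\pf By induction the probability is at most $E\sum_nz_n(\de-\sum_{k\le n}z_k)^{N-1}/(N-1)!$. The sum is dominated by $\int_0^\de s^{N-1}ds/(N-1)!$. \qed

\section{The function $u_A$ and escape from $A$}

All the estimates of this section are uniform in $A$, and we write $u,H$ for $u_A,H_A$. For $r\ge1$ put
$$\Phi_r(x)=\sum_y\frac{u(y)}{(r+|y-x|)^{d+\al}},\qquad \mu_r(x)=m(r)\Phi_r(x).$$
These are positive and finite by (\ref{p}) and (\ref{harm}). We call $\mu_r(x)$ the {\it exposure} of $x$ on the scale $r$. We shall freely use that $\Phi_r(x)\asymp\Phi_{2r}(x)$ and that
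$$\Phi_r(x')\le(1+|x-x'|/r)^{d+\al}\Phi_r(x).$$
Since $\sum\chi H=\sum u\LL\chi$, it follows from (\ref{mpsi}) and (\ref{cut}) that
\beqn\label{HB}
H(B(x,r))\le Cm(r)^2\Phi_r(x)\qquad\mbox{if }\al>d/2.
\eeqn

\subsection{Two estimates by way of escape probabilities}

Consider first case (I). By (\ref{harm}),
\beqn\label{sub}
q_s*u=u+\int_0^sq_t*H\,dt,
\eeqn
which increases with $s$. Hence, by (\ref{heat}),
\beqn\label{mono}
u(x)\le Cr^\al\Phi_r(x)\le C'R^\al\Phi_R(x)\qquad(1\le r\le R).
\eeqn
Let $\sigma=\inf\{t\ge0:Y_t\in A\}$. Given $L\ge1$, let ${\bf e}$ be an independent exponential time of mean $L^\al$ and put
$$v(x)=P_x[\sigma>{\bf e}]=L^{-\al}E_x[\sigma\wedge{\bf e}].$$
This escape probability decreases as $A$ grows.

\begin{Prop}\label{fact} In case {\rm(I)}, uniformly in $A$, $x$ and $L\ge1$,
$$u(x)\asymp v(x)L^\al\Phi_L(x).$$
\end{Prop}
\pf Let $x\notin A$, let $\tau$ be the exit time of $Y$ from $B(x,L)$, and put $\vartheta=L^{-\al}E_x[\sigma\wedge\tau]$. Dynkin's formula and (\ref{cut}) give
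$$P_x[\tau\le\sigma]\le1-E_x\chi(Y_{\sigma\wedge\tau})\le C\vartheta.$$
As for the overshoot, if $|y-x|>2L$ then
$$P_x[\tau\le\sigma,\,Y_\tau=y]=E_x\int_0^{\sigma\wedge\tau}p(y-Y_t)dt\asymp\vartheta L^\al|y-x|^{-d-\al}.$$
By optional stopping $u(x)=E_x[u(Y_\tau);\tau\le\sigma]$. By (\ref{mono}), $u\le CL^\al\Phi_L(x)$ on $B(x,2L)$. Therefore
$$c\vartheta L^\al\Phi'\le u(x)\le C\vartheta L^\al\Phi_L(x),\qquad\mbox{where}\quad \Phi'=\sum_{|y-x|>2L}\frac{u(y)}{|y-x|^{d+\al}}.$$
For $N\ge1$, (\ref{mono}) yields
$$\Phi_L(x)\le CN^\al\Phi_{NL}(x)\le C'N^{-d}\Phi_L(x)+CN^\al\Phi'.$$
On fixing a large $N$ we find $\Phi'\ge c\Phi_L(x)$.

It remains to see that $v(x)\asymp\vartheta$. On the one hand $v(x)\le P_x[{\bf e}<\sigma\wedge\tau]+P_x[\tau\le\sigma]\le C\vartheta$. On the other hand jumps longer than $2L$ occur at rate at least $cL^{-\al}$, so that $\sup_yE_y\tau\le CL^\al$. The Markov property at ${\bf e}$ then gives $\vartheta\le v(x)+Cv(x)$. \qed

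\vskip2mm
In case (II) the following one-sided estimate is enough.

\begin{Prop}\label{point} In case {\rm(II)} there is an integer $C_0$ such that for $\xi\in A$ and $y\in\Z$,
$$u(y)\le Ca(y-\xi)H(B(\xi,C_0|y-\xi|)).$$
\end{Prop}
\pf Let $\xi=0\ne y$ and $R=C_0|y|$. Let $\tau$ be the exit time of $S$ from $B=B(0,R)$, and $g$ the Green function of $B$. By optional stopping for $a(S_n-y)$, the probability of leaving $B$ from $0$ before visiting $y$ is at most $a(y)/\min_{|z|>R/2}a(z)$. By (\ref{pot}) this is at most $1/2$ if $C_0$ is large. The function
$$h(z)=E_zu(S_\tau)=u(z)+\sum_{b\in B}g(z,b)H(b)$$
therefore satisfies $u(y)\le h(y)\le2h(0)\le2g(0,0)H(B)$. Finally $g(0,0)\le2a(R+1)\le Ca(y)$. \qed

\vskip2mm
Together with (\ref{HB}) and (\ref{pot}) this shows that in case (II), for $\xi\in A$ and $|y-\xi|\le L$,
\beqn\label{hold}
u(y)\le Ca(y-\xi)m(L)^2\Phi_L(\xi)\le C'(|y-\xi|/L)^cL^\al\Phi_L(\xi).
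\eeqn

\subsection{Consequences for the exposure}

\begin{lem}\label{expo} Let $\xi\in A$ and $1\le\ell\le L$. Then

{\rm (i)} $u\le CL^\al\Phi_L(\xi)$ on $B(\xi,L)$;

{\rm (ii)} $\mu_\ell(\xi)\le C(L/\ell)^\zeta\mu_L(\xi)$;

{\rm (iii)} $\mu_L(\xi)\le C(\ell/L)^c\{\mu_\ell(\xi)+1/m(\ell)\}$, and in particular $\mu_L(\xi)\le CL^{-c}$;

{\rm (iv)} if $\al>d/2$, the point $x$ chosen by {\rm(\ref{glue})} lies in $B(\xi,L)$ with probability at most $Cm(L)\mu_L(\xi)$.
\end{lem}
\pf The second half of (iii) follows from the first, since $\mu_1(\xi)\le CH(\xi)\le C$.

In case (I), (i) and (ii) are contained in (\ref{mono}). From (\ref{sub}) and $q_t\le Ct^{-d/\al}$ we get
$$L^\al\Phi_L(\xi)\le C\ell^\al\Phi_\ell(\xi)+C\ell^{\al-d}\log(L/\ell).$$
This gives (iii), because $\ell^{\al-d-\zeta}\le1/m(\ell)$.

In case (II), (i) is contained in (\ref{hold}). By (\ref{pot}), $\sum_ya(y)(\ell+|y|)^{-1-\al}\le C/m(\ell)^2$. Hence the first inequality of (\ref{hold}) gives $\Phi_\ell(\xi)\le C\Phi_L(\xi)m(L)^2/m(\ell)^2$, which implies (ii). In the same way the bound $u(y)\le Ca(y-\xi)$ gives $\mu_L(\xi)\le C/m(L)$, which implies (iii).

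The probability in (iv) is at most $H(B(\xi,2L))+CL^{-\al}\sum_{B(\xi,L)}u$. Apply (\ref{HB}), (i) and $L^d\le m(L)^2$. \qed

\section{Screening}

We shall have to alter the dynamics in Section 6, so we work with a wider class of processes. A growing sequence $(A_n)$ is called {\it admissible} if, given its history $\F_n$, the next step is
\begin{itemize}
\item with probability at least $1/2$ an {\it ordinary} step, drawn from (\ref{glue});
\item otherwise an {\it extra} step, which adds one point by an arbitrary rule.
\end{itemize}
Given $\F_n$, the continuation of an admissible process is admissible. We write $\mu_r^n(x)$ for the exposure computed from $A_n$, and $\mu_r^n=\mu_r^n(0)$.

Let $K\ge3$ be odd, $L=K^J$, and let $Q^*$ be the cube of $L^d$ points centred at $0$. For $0\le j\le J$ divide $Q^*$ into $K^{jd}$ congruent cubes, said to be of {\it level} $j$. A cube $Q$ is {\it occupied} if it meets the current aggregate, and {\it empty} otherwise. It is {\it $\e$-open} if $\bar u(Q)>\e L^\al\Phi_L(0)$.

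\begin{Prop}\label{screen} One can choose $K$, depending only on $p$, with the following property. For each $\e\in(0,1)$ there is $C_\e$ such that for all $J$, all cubes $Q$ of level $j$, and all admissible processes with $0\in A_0$,
$$E\sum_{n\ge0}\mu_L^n\,\one(Q\mbox{ is occupied and $\e$-open at time }n)\le C_\e2^{-j}.$$
\end{Prop}

\subsection{Proof in case (II)}

Take $K=3$. By (\ref{hold}) there is $j_0=j_0(\e)$ such that no occupied cube of level at least $j_0\wedge J$ is $\e$-open. So we may assume $j<j_0\wedge J$, and it suffices to bound the sum by a constant depending on $\e$.

While $Q$ is $\e$-open, Proposition \ref{point} and (\ref{pot}) show that
$$H(B(0,C_0L))\ge c\e m(L)^2\Phi_L(0).$$
Put $B=B(0,2C_0L)$. In an ordinary step a given point of $B(0,C_0L)$ gets a child outside $B$ with probability at most $C\Phi_L(0)$. Hence, if $c'$ is small, then while $Q$ is $\e$-open and $\sharp(A_n\cap B)<c'\e m(L)$, the next point falls in $B$ with probability at least $c''\e m(L)\mu_L^n$. By compensation such times contribute at most $C$.

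At the remaining times $B$ contains at least $c'\e m(L)$ points of $A_n$. If $Q$ is $\e$-open, then so is one of its subcubes of level $j_0\wedge J$, and this subcube must be empty. By (\ref{p}) it receives the next point with probability at least $c_\e\mu_L^n$. This can happen at most $3^{j_0}$ times, and compensation finishes the proof. \qed

\subsection{Proof in case (I)}

Let $v$ be the escape probability of Section 3.1 for the scale $L$. We first show that a difference between two averages of $v$ forces growth nearby.

\begin{lem}\label{flux} There are constants $b\ge1$ and $C_1$, independent of $K$, with the following property. Let $Q'\subset Q$ be cubes of sides $\ell$ and $K\ell\le L$, let $x_0\in Q'$, and suppose $\bar v(Q)-\bar v(Q')\ge\eta>0$. Put $M=(K/\eta)^b$ and $B=B(x_0,2M\ell)$. Then
$$C_1\ell^{-\al}\,\sharp(A\cap B)+\sum_{\xi\in A}\sum_{x\in B}p(x-\xi)v(x)\ge\ell^{d-\al}/M.$$
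\end{lem}
\pf Put $h=1-v$ and $\nu=L^{-\al}h-\LL h$. Then $\nu=0$ off $A$ and $\nu=L^{-\al}+p*v$ on $A$, and for $s>0$
\beqn\label{res}
h=e^{-s/L^\al}q_s*h+\int_0^se^{-t/L^\al}q_t*\nu\,dt.
\eeqn
Retaining only $\ell^\al\le t\le2\ell^\al$ and using $h\le1$, we get $\nu(B(y,\ell))\le C\ell^{d-\al}$ for every $y$.

Now take $s=(N\ell)^\al$ with $N=(K/\eta)^{b_1}$. By (\ref{tv}), if $b_1$ is large, the first term on the right of (\ref{res}) varies by at most $\eta/2$ over $Q$. The average of the second term over $Q'$ is then at least $\eta/2$. Thus, by (\ref{heat}),
\begin{align*}
\frac\eta2&\le s\ell^{-d}\nu(B(x_0,M\ell))+Cs^2\sum_{|\xi-x_0|>M\ell}\frac{\nu(\xi)}{|\xi-x_0|^{d+\al}}\\
&\le N^\al\ell^{\al-d}\nu(B(x_0,M\ell))+C'N^{2\al}M^{-\al}.
\end{align*}
If $b$ is large, this gives $\nu(B(x_0,M\ell))\ge\ell^{d-\al}/M$. It remains to note that for $\xi\in A\cap B(x_0,M\ell)$,
$$\nu(\xi)\le C_1\ell^{-\al}+\sum_{x\in B}p(x-\xi)v(x).$$
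\qed

\vskip2mm
By Proposition \ref{fact} there is $\e_0=c\e<1$ such that a subcube $Q$ of $Q^*$ with $\bar v(Q)\le\e_0$ is not $\e$-open. Put
$$\e_j=\e_0(1+2^{-j})/2,\qquad \eta_j=\e_j-\e_{j+1}=\e_02^{-j-2}.$$
Call a cube of level $j$ {\it screened} if $\bar v(Q)\le\e_j$. A screened cube remains so, since $v$ decreases. The {\it cost} of a set of times is the expected sum of $\mu_L^n$ over it. Let $T_j$ be the supremum of the cost of the time until $Q$ is screened, taken over cubes $Q$ of level $j$ and admissible processes in which $Q$ is occupied from the start. Then $T_J=0$, and it suffices to prove $T_j\le C_\e2^{-j}$.

Let $j<J$, and let $Q$ be an occupied cube of level $j$. Its $K^d$ subcubes of level $j+1$ have side $\ell=K^{-j-1}L$. Choose an occupied one $Q'$ and $x_0\in Q'$. Take $M$ and $B\supset Q$ as in Lemma \ref{flux} with $\eta=\eta_j$. By Proposition \ref{fact},
\beqn\label{low}
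u_{A_n}(x)\ge cM^{-d-\al}L^\zeta\mu_L^n\,v(x)\qquad(x\in B).
\eeqn
We proceed in four stages, and stop as soon as $Q$ is screened.

(1)\, Wait until $Q'$ is screened. This costs at most $T_{j+1}$. From then on $\bar v(Q)-\bar v(Q')\ge\eta_j$.

(2)\, Wait until $\sharp(A_n\cap B)\ge k:=\ell^{d/2}/(2C_1M)$. During this stage, by Lemma \ref{flux} and (\ref{low}), the next point falls in $B$ with probability at least $cM^{-d-\al-1}\ell^{d-\al}L^\zeta\mu_L^n$. As $B$ is already occupied, this happens at most $k$ times. By compensation the cost is at most $CM^{d+\al}\ell^{\al-d/2}L^{-\zeta}$.

(3)\, Wait until every subcube is occupied or screened. On a subcube which is neither, $\bar v>\e_{j+1}>\eta_j$. By (\ref{p}) and (\ref{low}) it receives the next point with probability at least
$$ck(M\ell)^{-d-\al}\cdot\eta_j\ell^d\cdot M^{-d-\al}L^\zeta\mu_L^n.$$
The cost is therefore at most $CK^d\eta_j^{-1}M^{2d+2\al+1}\ell^{\al-d/2}L^{-\zeta}$.

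(4)\, Wait until every subcube is screened. For each of them, the conditional cost that remains is at all times at most $T_{j+1}$. By Lemma \ref{khas} this stage costs at most $2T_{j+1}\log(2K^d)$.

At the end $\bar v(Q)\le\e_{j+1}$, so $Q$ is screened. Since $\ell^{\al-d/2}\le\ell^\zeta$, we have shown that
$$T_j\le DT_{j+1}+(K/\eta_j)^{b'}K^{-j\zeta},\qquad D=1+2\log(2K^d),$$
with $b'$ independent of $K$ and $\e$. Choose $K$ so that $2^{b'}DK^{-\zeta}\le1/2$. Then $T_j\le(4K/\e_0)^{b'}\sum_{i\ge j}2^{-i}$, as required. \qed

\subsection{The total exposure}

From now on $K$ is fixed. Let $L=\Gamma r$, where $r$ and $\Gamma>1$ are powers of $K$, and put $\e=\Gamma^{-d-\al}$. We have
$$\Phi_r(0)\le r^{-d-\al}\sum_{y\in Q^*}u(y)+C\Phi_L(0)$$
and $m(r)\le\Gamma^{-c}m(L)$. Suppose $0\in A_0$, and use Lemma \ref{expo}(i) on the $\e$-open cubes. For every level $j$ we obtain
\beqn\label{two}
\mu_r^n\le C\big(\Gamma^{-c}+\Gamma^{d+\al}\omega_j^n\big)\mu_L^n,
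\eeqn
where $\omega_j^n$ is the proportion of the cubes of level $j$ that are $\e$-open at time $n$.

\begin{Prop}\label{total} For every admissible process, $\xi\in A_0$ and $r\ge1$,
$$E\sum_{n\ge0}\mu_r^n(\xi)\le C.$$
\end{Prop}
\pf We may suppose that $\xi=0$ and that $r$ is a power of $K$. Put $y(r)=E\sum_{n<N}\mu_r^n$, which is bounded in $r$ by Lemma \ref{expo}(iii). Fix $\Gamma$ so that $C\Gamma^{-c}\le1/2$ in (\ref{two}). Proposition \ref{screen} with $j=0$ gives $y(r)\le\frac12y(\Gamma r)+C'$. Hence $y\le2C'$, whatever $N$ is. \qed

\begin{Cor}\label{mass} {\rm (i)} With probability one every particle of DLA has finitely many children.

{\rm (ii)} Let $\al>d/2$. For an admissible process let $Z$ be the number of ordinary steps that add a point to $B(x,r)$, $r\ge1$. Then $P[Z>t\,m(r)]\le2e^{-ct}$ for all $t>0$.
\end{Cor}
\pf (i) follows from $H_{A_n}(\xi)\le C\mu_1^n(\xi)$. For (ii), once $B(x,r)$ contains a particle $\xi$, apply Lemma \ref{expo}(iv) and Proposition \ref{total} to $B(\xi,2r)$. At any time the conditional mean of the number of such steps still to come is thus at most $Cm(r)$, and Lemma \ref{khas} applies. \qed

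\section{Confinement of lines of descent}

In this section and the next $\al>d/2$. Let $O_n$ consist of $A_0$ and those points of $A_n$ which descend from $A_0$ through ordinary steps only. Put
$$n(r)=\inf\{n:O_n\not\subset B(0,r)\}.$$

\begin{Prop}\label{conf} There is $\de>0$, depending only on $p$, with the following property. For every admissible process with $0\in A_0$, and every power $r$ of $K$ exceeding a bound that depends only on $p$ and $A_0$,
$$P\Big[n(r)<\infty,\ \sum_{n<n(r)}\mu_r^n\le\de\Big]\le\frac14.$$
\end{Prop}
\pf Let $r=K^I$ and $\ell_i=K^{-i}r$ for $0\le i\le I$. The sets $\ell_iy+[0,\ell_i)^d$, $y\in\Z^d$, are called $i$-cubes, and $y$ is called the index of the cube. Take $r$ so large that $A_0\subset B(0,r/2)$ and $\sharp A_0\le(i+1)m(\ell_i)$ for all $i$. Call a time $n$ {\it regular} if
$$\sharp(O_n\cap Q)\le W(i+1)m(\ell_i)$$
for all $i$ and all $i$-cubes $Q$ that meet $B(0,r)$. By Corollary \ref{mass}(ii), all times are regular except with probability at most $C\sum_iK^{id}e^{-c(W-1)(i+1)}$. Fix $W$ so that this is at most $1/8$.

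For an $i$-cube $Q$ let $D_n(Q)$ be the event that $n$ is regular, that $\sum_{k\le n}\mu_r^k\le\de$, and that the next step is ordinary, with parent in $O_n\cap Q\cap B(0,r)$ and length at least $\ell_i$. A given parent $\xi$ has probability at most $C\Phi_{\ell_i}(\xi)$ of getting such an edge. So Lemma \ref{expo}(ii) gives
$$P[D_n(Q)|\F_n]\le\Lambda_i\,\mu_r^n\,\one\Big(\sum_{k\le n}\mu_r^k\le\de\Big),\qquad\Lambda_i=C(i+1)K^{i\zeta}.$$
By Lemma \ref{order}, for any $i$-cubes $Q_1,\ldots,Q_N$,
\beqn\label{seq}
P[D_{n_1}(Q_1),\ldots,D_{n_N}(Q_N)\mbox{ occur for some }n_1<\cdots<n_N]\le(e\Lambda_i\de/N)^N.
\eeqn

Suppose now that the event of the proposition occurs and that all times are regular. Consider the line of descent from $A_0$ to the point added at time $n(r)$. All parents on it lie in $B(0,r)$. By (\ref{seq}) with $i=0$ and $N=1$, the probability that it has an edge of length at least $r$ is at most $C\de$.

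If it has no such edge, let $N_i$ be the number of its edges with length in $[\ell_i,K\ell_i)$, $1\le i\le I$. Then $\sum N_iK^{1-i}\ge1/2$. Fix $\gamma\in(\zeta,1)$, choose $i$ to maximize $N_iK^{-i\gamma}$, and put $N=N_i$. Since $\gamma<1$,
\beqn\label{max}
N\ge cK^{i\gamma},\qquad N_{i'}\le NK^{(i'-i)\gamma}\quad\mbox{for all }i'.
\eeqn
Let $y_1,\ldots,y_N$ be the indices of the $i$-cubes containing the parents of these $N$ edges, in their order along the line, and put $y_0=0$. By (\ref{max}) and the subadditivity of $\log(1+t)$,
$$\sum_{j=1}^N\log(1+|y_j-y_{j-1}|)\le N\log2+\log(1+K^i)+\sum_{i'}N_{i'}\log(1+K^{i-i'+1})\le CN.$$
The number of sequences with this property is at most
$$e^{(d+1)CN}\Big(\sum_y(1+|y|)^{-d-1}\Big)^N\le C_2^N.$$
By (\ref{seq}) and (\ref{max}) the probability in the proposition is therefore at most
$$\frac18+C\de+\sum_{i\ge1}\sum_{N\ge1}\big(C\de(i+1)K^{-i(\gamma-\zeta)}\big)^N,$$
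which is at most $1/4$ if $\de$ is small. \qed

\section{Proof of Theorem \ref{thm1}}

\begin{Prop}\label{take} There is $c_*>0$ such that for DLA started from any finite set coloured with two colours, the probability that one of the colours remains finite is at least $c_*$.
\end{Prop}
\pf Suppose $0\in A_0$, and let $\de$ be as in Proposition \ref{conf}. We shall choose a power $\Gamma$ of $K$, a level $j$ and a number $\Theta$, in this order and depending only on $p$. After that we take a large power $r$ of $K$, depending on $A_0$. Put
$$L=\Gamma r,\qquad\e=\Gamma^{-d-\al},\qquad n_0=\lceil m(r/\Gamma)\rceil.$$

We define an admissible process, with law $\tilde P$, as follows. The first $n_0$ steps are ordinary. If $A_{n_0}\not\subset B(0,r)$, then all later steps are ordinary too. Otherwise call {\it red} a colour which has at least half of the points of $A_{n_0}$. For $n\ge n_0$ call a pair $(\xi,x)$ {\it special} if $\xi$ is a red point of $A_{n_0}$ and $x$ lies in a cube of level $j$ that is empty and $\e$-open at time $n$. Let $s_n$ be the total probability that (\ref{glue}) gives to special pairs, with $s_n=0$ when there are none. If there are any, then
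\beqn\label{sn}
s_n\ge c\,n_0L^{-d-\al}\cdot(K^{-j}L)^d\,\e L^\al\Phi_L(0)\ge c_1\mu_L^n,
\eeqn
where $c_1$ depends on $\Gamma$ and $j$ but not on $r$ or $A_0$. In that case we make an extra step with probability $\Theta\mu_L^n$, drawing it from (\ref{glue}) conditioned on the pair being special. By Lemma \ref{expo}(iii), $\Theta\mu_L^n\le1/2$ if $r$ is large.

Each special pair that is used occupies an empty cube of level $j$. So at most $K^{jd}$ special pairs are ever used, which has two consequences. First, by compensation,
\beqn\label{empty}
\tilde E\sum_n\mu_L^n\one(s_n>0)\le K^{jd}/\Theta.
\eeqn
Second, by (\ref{sn}) the probability of a special pair has been multiplied by at most $1+\Theta/c_1$, and that of any other pair has not increased. Hence, as laws of the coloured aggregates,
\beqn\label{dens}
\tilde P\le(1+\Theta/c_1)^{K^{jd}}P.
\eeqn

We now estimate the exposure on the scale $r$. Lemma \ref{expo}(iii) and Proposition \ref{total} give
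$$\tilde E\sum_{n<n_0}\mu_r^n\le C\Gamma^{-c}\Big(\tilde E\sum_n\mu_{r/\Gamma}^n+\frac{n_0}{m(r/\Gamma)}\Big)\le C'\Gamma^{-c}.$$
If $n_0<n(r)$, then $A_{n_0}\subset B(0,r)$. For $n_0\le n<n(r)$ we use (\ref{two}). Its first term is handled by Proposition \ref{total}, the occupied $\e$-open cubes by Proposition \ref{screen}, and the empty ones by (\ref{empty}). Altogether
$$\tilde E\sum_{n<n(r)}\mu_r^n\le C\Gamma^{-c}+C\Gamma^{d+\al}\big(C_\e2^{-j}+K^{jd}/\Theta\big).$$
Choose $\Gamma$, $j$ and $\Theta$ so that the right side is at most $\de/4$. By Markov's inequality and Proposition \ref{conf}, $\tilde P[n(r)=\infty]\ge1/2$ for large $r$. All extra steps produce red points, so on this event the other colour stays in $B(0,r)$ for ever. In view of (\ref{dens}) we may take $c_*=\frac12(1+\Theta/c_1)^{-K^{jd}}$. \qed

\vskip2mm\noindent
{\it Proof of Theorem \ref{thm1}.} By the Markov property, the event that one colour remains finite has conditional probability at least $c_*$ given $\F_n$, for every $n$. L\'evy's zero-one law yields (i).

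The aggregation tree is infinite, and it is locally finite by Corollary \ref{mass}(i). By K\"onig's lemma it has an end. Suppose that it has two. Then some $A_n$ contains two points, neither descending from the other, each of which has infinitely many descendants. Give one colour to the first point and its descendants in $A_n$, and another colour to the rest of $A_n$. Both colours then become infinite. There are only countably many choices of $n$, $A_n$ and a colouring of it, so by (i) this has probability zero. \qed

\section{The case $\al<d/2$}

We now assume $\al<2\wedge(d/2)$ and (\ref{spread}), and put
$$\ka=d-\al,\quad\la=2\ka/d\in(1,2),\quad\beta=\log_2\la,\quad V=\rho^d,\quad t_0=\log V,\quad\|x\|=|x|/\rho.$$
In Section 7.1 and in Section 8, constants depend only on $d$, $\al$ and $c_0$.

Run the process in continuous time, each $\xi\in A$ giving birth to $x$ at rate $p(x-\xi)e_A(x)$, and call the aggregate $A(t)$. Its jump chain is $(A_n)$. For $R\ge1$ the following hold.

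\begin{itemize}
\item[(R1)] Each particle gives birth at rate at most one. Hence the mean number of its descendants within time $t$ that belong to generations beyond $8t$ is at most $\sum_{j>8t}t^j/j!\le1$.
\item[(R2)] Each particle forms edges longer than $R\rho$ at rate at most $CR^{-\al}$.
\item[(R3)] Births in a given ball of radius $R\rho$ occur at total rate at most $CVR^\ka$.
\end{itemize}
For (R3), note that the parents in the ball of twice the radius have total rate at most $\sum\chi\LL e_A\le\sum|\LL\chi|\le CVR^\ka$, with $\chi$ as in (\ref{cut}) for the radius $4R\rho$. The other parents contribute at most $CR^{-\al}$ for each site of the ball. We shall also use the bound, proved in Section 8,
\beqn\label{green}
\sum_{n\ge1}p^n(x)\le CV^{-1}(1+\|x\|)^{-\ka}.
\eeqn

\subsection{The growth of the number of particles}

Define $f$ by
$$f(t)=t\quad(0\le t\le t_0),\qquad f(2t)=\frac\al dt_0+\la f(t)\quad(t\ge t_0/2).$$
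It is linear with slope $(\ka/d)^k$ on $[2^{k-1}t_0,2^kt_0]$, hence increasing and concave. Moreover $f(2t)\ge\la f(t)$ for all $t$, and $f(st_0)\asymp s^\beta t_0$ for $s\ge1$. It follows that for $0\le s\le t$,
\begin{align}
f(s)+f(t-s)&\le2f(t/2)\le(1+\al/\ka)f(t),\label{f1}\\
f(t)-f(s)&\ge(\la-1)(1-s/t)f(t).\label{f2}
\end{align}
Let $N(t)$ be the supremum, over finite initial sets $A$ and $\xi\in A$, of the mean size at time $t$ of the family consisting of $\xi$ and its descendants.

\begin{Prop}\label{growth} For each small $\e>0$ the following hold if $\rho$ is large enough.

{\rm (i)} $N(t)\le e^{(1+\e)f(t)}$ for all $t\ge0$.

{\rm (ii)} With probability one $\sharp A(t)\ge e^{(1-3\e)f(t)}$ for all large $t$.
\end{Prop}

\noindent{\it Proof of} (i). A descendant of $\xi$ belongs to a generation beyond $8t$, or lies in $B(\xi,8tR\rho)$, or has an edge longer than $R\rho$ on its line. By (R1)--(R3) and the Markov property at the formation of that edge,
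$$N(t)\le C(1+t)^{d+1}(VR^\ka+R^{-\al}\Pi)$$
whenever $\Pi\ge\sup_sN(s)N(t-s)$. If also $\Pi\ge V$ and $t\ge2$, the choice $R^d=\Pi/V$ gives
\beqn\label{rec}
\log N(t)\le\frac\al dt_0+\frac\ka d\log\Pi+C\log t.
\eeqn
Let $\theta_k$ be the least number $\ge1$ such that $\log N\le\theta_kf$ on $[0,2^kt_0]$. As $N(t)\le e^t$, it is finite and $\theta_0=1$. Let $2^{k-1}t_0<t\le2^kt_0$. One of $s$ and $t-s$ is at most $2^{k-1}t_0$, so we may take
$$\log\Pi=2\theta_{k-1}f(t/2)+(\theta_k-\theta_{k-1})f(t).$$
Then (\ref{rec}) yields $\log N(t)\le\{\theta_{k-1}+\frac\ka d(\theta_k-\theta_{k-1})\}f(t)+C\log t$. Consequently
$$\frac\al d(\theta_k-\theta_{k-1})\le C\,\frac{k+\log t_0}{\la^kt_0}.$$
Summing over $k$ gives $\sup\theta_k\le1+C(\log t_0)/t_0$. \qed

\vskip2mm\noindent{\it Proof of} (ii). We use the potentials
$$U_R(x)=V^{-1}\sum_{\xi\in A(t)}(R+\|\xi-x\|)^{-\ka},$$
which increase with $t$. For integers $n\ge1$ put
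$$h_n=\frac{f(nt_0)-t_0}\ka,\qquad\vartheta_n=1-\e+\e n^{-\beta/2},$$
$$R_n=t_0^2e^{\vartheta_nh_n},\qquad\de_n=t_0^{-2d}n^{-b},\qquad T_n=(1+\e)nt_0-1,$$
where $b$ is a large constant. Say that $x$ {\it fails at stage $n$} if $U_{R_n}(x)<\de_n$ at time $T_n$. We shall prove the following by induction, with numbers $\pi_n\le1/8$.

\begin{itemize}
\item[$(*)_n$] For any initial set and any $k$ of its points at mutual distances exceeding $4R_n\rho$, the probability that they all fail at stage $n$ is at most $\pi_n^k$.
\end{itemize}

{\it The case $n=1$.} As long as $U_{R_1}(x)<\de_1$, every particle $\xi\in B(x,R_1\rho)$ has $U_1(\xi)\le CR_1^\ka\de_1=Ct_0^{-2\al}$. By (\ref{green}), $p*(1-e_A)(\xi)\le CU_1(\xi)$. So by (R2) such a particle forms edges of length at most $t_0^{1/2}\rho$ at rate at least $1-\e/4$. By thinning, the family of $x$ therefore contains the first $\lfloor t_0^{3/2}\rfloor$ generations of a Yule tree of rate $1-\e/4$, all inside $B(x,R_1\rho)$, until $U_{R_1}(x)$ reaches $\de_1$. Afterwards we continue the tree with auxiliary randomness. The trees of different initial points are independent, since they have fixed rates and no common jumps. With probability tending to one as $\rho\to\infty$, these generations have at least $V$ members at time $T_1$. Then $x$ does not fail, because $(2R_1)^{-\ka}\ge\de_1$. Thus $(*)_1$ holds with $\pi_1=1/16$.

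{\it The induction step.} Let $n\ge2$, $n'=\lfloor n/2\rfloor$ and $n''=\lceil n/2\rceil\le2n/3$. Then $T_n=T_{n'}+1+T_{n''}$. Since $f$ is linear on $[n't_0,n''t_0]$, we have $dh_n=t_0+\ka(h_{n'}+h_{n''})$. By (\ref{f2}), $h_n\asymp h_n-h_{n''}\asymp t_0n^\beta$. For small $\e$ it follows that
\beqn\label{par}
R_n/R_{n''}\ge e^{ct_0n^\beta},\qquad VR_{n'}^\ka R_{n''}^\ka R_n^{-d}\ge e^{(\vartheta_{n''}-\vartheta_n)dh_n}\ge e^{c\e t_0n^{\beta/2}}.
\eeqn
Choose a multiple $J=J_n$ of $4$ with $J\asymp(R_n/R_{n''})^\ka$. In $B=B(x,R_n\rho)$ place $J$ congruent cubes, called cells, with side comparable to $R_n\rho J^{-1/d}$ and mutual distances at least as large as the side. By (\ref{par}) these distances exceed $4R_{n''}\rho$. If $b$ and then $\rho$ are large, the following hold at any time when $U_{R_n}(x)<\de_n$.

(a) {\it If $U_{R_{n'}}(x)\ge\de_{n'}$, then $B$ contains at least $\frac12\de_{n'}VR_{n'}^\ka$ particles.} Indeed, those outside $B$ contribute at most $2^\ka\de_n\le\de_{n'}/2$ to $U_{R_{n'}}(x)$.

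(b) {\it The average of $e_A$ is at least $1/2$ on all but at most $J/4$ cells.} Indeed, by (\ref{green}) the average of $1-e_A$ over $B$ is at most $CU_{R_n}(x)$.

(c) {\it Among any points $y_j$ in distinct cells, fewer than $J/4$ satisfy $U_{R_{n''}}(y_j)\ge\de_{n''}$.} Indeed, since $\ka<d$, comparison with an integral gives for every $\xi$
$$\sum_j(R_{n''}+\|\xi-y_j\|)^{-\ka}\le CR_{n''}^{-\ka}\one(\|\xi-x\|\le2R_n)+CJ(R_n+\|\xi-x\|)^{-\ka},$$
whence $\sum_jU_{R_{n''}}(y_j)\le CJU_{R_n}(x)$.

In the situation of (a), an empty cell on which $e_A$ has average at least $1/2$ receives a particle at rate at least $c\de_{n'}VR_{n'}^\ka R_n^{-\al}/J$. By (\ref{par}) this exceeds $8$ for all $n$ if $\rho$ is large.

A point that fails at stage $n$ is of one of three kinds:
\begin{itemize}
\item[1.] it fails at stage $n'$;
\item[2.] it does not, but fewer than $J/2$ of its cells are occupied at time $T_{n'}+1$;
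\item[3.] neither of these holds.
\end{itemize}
Fix an assignment of kinds to the $k$ points, with $k_i$ points of kind $i$. The first kind has probability at most $\pi_{n'}^{k_1}$.

For a point of the second kind, (a) and (b) show that the number of its occupied cells increases at rate at least $2J$ throughout $[T_{n'},T_{n'}+1]$. Different points have disjoint cells, so we may compare these numbers with independent Poisson processes. The conditional probability, given the past at $T_{n'}$, is thus at most $e^{-k_2J/2}$.

For each point of the third kind, select at time $T_{n'}+1$ particles in $J/2$ distinct cells. By (c), at least $J/4$ of them fail at stage $n''$ for the process restarted at that time. By $(*)_{n''}$ this has conditional probability at most $(2^{J/2}8^{-J/4})^{k_3}=2^{-k_3J/4}$.

Summing over the assignments gives $(*)_n$ with $\pi_n=\pi_{n'}+2^{1-J_n/4}$. By (\ref{par}), $\sum_{n\ge2}2^{1-J_n/4}\le1/16$ for large $\rho$, so $\pi_n\le1/8$. This completes the induction.

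The same argument shows that a single point fails at stage $n$ but not at stage $n'$ with probability at most $2^{1-J_n/4}$. So with probability at least $7/8$ it never fails, and then for all $n$
$$\sharp A(T_n)\ge\de_nVR_n^\ka\ge\de_ne^{(1-\e)f(nt_0)}.$$
By the concavity of $f$, the event $\liminf_{t\to\infty}\log\sharp A(t)/f(t)\ge1-2\e$ thus has probability at least $7/8$ from every initial set. It is invariant under shifts of time, so it has probability one by L\'evy's zero-one law. \qed

\subsection{Proof of Theorem \ref{thm2}}

Fix $\theta=2^{-j}<1/2$ with $\la^{-j}\le\al/2\ka$, so that $f(\theta t)\le(\al/2\ka)f(t)$. Let $\eta>0$ be small, put $\e=\eta^2$, and fix $\rho$ as in Proposition \ref{growth}. The constants $c_1,c_2$, those in $O(\eta)$, and the required smallness of $\eta$ depend only on $d$ and $\al$. Other constants may now depend on $\rho$. Let $t\to\infty$ through the integers, and put
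$$F=f(t),\qquad r=e^{(1-2\eta)F/\ka},\qquad I=[\theta t,(1-\theta)t],\qquad{\cal C}=B(0,8tr).$$
Powers of $t$ are $e^{o(F)}$, and $e^{-cF}$ is summable in $t$ for every $c>0$. An edge is called {\it long} if its length exceeds $r$. Let ${\cal S}$ be the set of particles that are born during $I$, lie outside $B(0,16tr)$, and have their parent in ${\cal C}$.

\vskip2mm
{\bf Most particles descend from ${\cal S}$.} For $\theta t-1\le s\le(1-\theta)t$, concavity and (\ref{f2}) give $c_1F\le f(s)\le(1-c_1)F$. A particle of $A(t)$ outside ${\cal C}$ belongs to a generation beyond $8t$ or has a long edge on its line. Hence by (R1), (R2), Proposition \ref{growth}(i) and (\ref{f1}), for these $s$,
\beqn\label{out}
E\,\sharp(A(s)\setminus{\cal C})\le1+Ctr^{-\al}e^{(1+\e)(1+\al/\ka)f(s)}\le e^{f(s)-c_2F}.
\eeqn
Call a particle of $A(t)$ exceptional in the following three cases.
\begin{itemize}
\item[1.] It belongs to a generation beyond $8t$, or it lies in $B(0,24tr)$. By (R1) and (R3) the mean number of these is at most $e^{(1-2\eta+o(1))F}$.
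\item[2.] Its line has a long edge formed at a time outside $I$. The mean number is at most $Ctr^{-\al}N(\theta t)N(t)\le e^{(1-\al/2\ka+O(\eta))F}$.
\item[3.] Its line has a long edge formed during $I$ by a parent outside ${\cal C}$. By (\ref{out}) and (\ref{f1}) the mean number is at most
$$Cr^{-\al}\int_Ie^{f(s)-c_2F}N(t-s)ds\le e^{(1-c_2+O(\eta))F}.$$
\end{itemize}
Any other particle $y$ has a long edge on its line. The part of the line after the last such edge stays within distance $8tr$ of $y$. It follows that this edge ends at a point of ${\cal S}$.

Let $\Omega_t$ be the event that the following three statements hold:
\begin{itemize}
\item $A(t)$ has at least $\frac12e^{(1-3\e)F}$ particles that are not exceptional;
\item for every integer $s\in[\theta t-1,(1-\theta)t]$,
$$\sharp A(s+1)\le e^{(1+2\e)f(s)},\qquad\sharp(A(s)\setminus{\cal C})\le{\textstyle\frac12}e^{(1-\eta)f(s)};$$
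\item for every $x\in A(t)$, at most $e^{(1-3\eta/2)F}$ points of $A(t)\cap B(x,8tr)$ are born no earlier than $x$.
\end{itemize}
With probability one $\Omega_t$ holds for all large $t$. For the first two statements this follows from the above estimates and Proposition \ref{growth}, by Markov's inequality and the Borel--Cantelli lemma. For the third, (R3) shows that the number of births in $B(x,8tr)$ after that of $x$ is dominated by a Poisson variable of mean $e^{(1-2\eta+o(1))F}$. Since $E\,\sharp A(t)\le e^t$, that statement fails with probability at most $e^t\exp(-e^{F/2})$, which is summable.

\vskip2mm
{\bf Every colour keeps its share.} Fix an integer $q\ge2$ and a large integer $t_1$. Give the points of $A(t_1)$ independent colours, uniform among $q$ colours, and let later points inherit the colour of their parent. Call one of the colours blue. Let ${\cal B}_s$ be the event that $A(s)$ has at least $e^{(1-\eta)f(s)}$ blue points. We claim that for $t>t_1$,
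\beqn\label{share}
P[\Omega_t,\ {\cal B}_s\mbox{ for all integers }s\in[\theta t-1,t),\ \mbox{not }{\cal B}_t]\le e^{-\eta F/2}.
\eeqn

Put ${\cal S}'={\cal S}\cup A(t_1)$. For $x\in{\cal S}'$ let $W_x$ be the number of $y\in A(t)\cap B(x,8tr)$ such that $x$ is the last point of ${\cal S}'$ on the line of $y$. All these points have the colour of $x$. On $\Omega_t$,
\beqn\label{W}
\sum_xW_x\ge{\textstyle\frac12}e^{(1-3\e)F},\qquad\max_xW_x\le e^{(1-3\eta/2)F}.
\eeqn

The birth rates do not depend on the edges already formed. Hence, given the positions and birth times of all points of $A(t)$, their parents are independent, that of $x$ being chosen among the older points $\xi$ with weights $p(x-\xi)$. Condition in addition on the set ${\cal S}$ and on the parents of all points outside ${\cal S}'$. This determines the $W_x$. We may assume that (\ref{W}) and the second statement of $\Omega_t$ hold, since both are now decided. The parents of the points $x\in{\cal S}\setminus A(t_1)$ are still independent. Each is chosen among the older points of ${\cal C}$, and their weights are comparable because $|x|>16tr$.

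Go through ${\cal S}'$ in the order of birth, revealing the colour of $x$ if $x\in A(t_1)$ and its parent otherwise. In the first case $x$ is blue with probability $1/q$. In the second case let $s$ be the integer part of the birth time of $x$. It is already known whether ${\cal B}_s$ holds. If it does, then $x$ is blue with conditional probability at least
$$ce^{-(\eta+2\e)f(s)}\ge ce^{-(\eta+2\e)(1-c_1)F}\ge e^{-(\eta-4\e)F}=:\varpi,$$
where we have used $\e=\eta^2$. Also $\varpi\le1/q$ if $t_1$ is large.

We can therefore construct independent Bernoulli variables $Z_x$ of mean $\varpi$ such that, when the events ${\cal B}_s$ in (\ref{share}) hold, $A(t)$ has at least $\sum W_xZ_x$ blue points. By (\ref{W}) the mean $M$ of this sum is at least $4e^{(1-\eta)F}$, and its variance is at most $M\max W_x$. Chebyshev's inequality bounds the probability that the sum is less than $M/2$ by $4\max W_x/M\le e^{-\eta F/2}$. This proves (\ref{share}).

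\vskip2mm
{\bf Conclusion.} Let $t_1\to\infty$. By Proposition \ref{growth}(ii) and the law of large numbers, with probability tending to one ${\cal B}_s$ holds for all integers $s\in[\theta t_1-1,t_1]$. With probability tending to one, $\Omega_t$ holds for all $t>t_1$. On summing (\ref{share}) over $t>t_1$ we see that blue becomes infinite with probability tending to one. So then do all $q$ colours together.

On that event, deleting the edges inside $A(t_1)$ leaves at least $q$ disjoint infinite subtrees. They are locally finite by Corollary \ref{mass}(i), so each of them contains an infinite line of descent. Thus with probability one the aggregation tree has at least $q$ ends. As $q$ is arbitrary, the proof is complete. \qed

\section{Appendix}

{\sc The Green function of a spread-out walk.} Bounds like (\ref{green}) are found in \cite{CS}. We give a proof under (\ref{spread}). Put $r=\rho n^{1/\al}$. It suffices to show that $p^n\le Cw_r$ and to sum over $n$. The case $n=1$ is (\ref{spread}), so let $n\ge2$.

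By (\ref{spread}), $1-|\phi(\theta)|\ge c(1\wedge|\rho\theta|^\al)$ for $|\theta|\le\pi$, and $\int\phi^2\le C/V$ by Parseval's identity. Hence $\sup p^k\le CV^{-1}k^{-d/\al}$ for all $k\ge1$.

Write $p=p_1+p_2$, where $p_1=p\one_{B(0,r)}$. Then $p_2\le Cw_r/n$. By symmetry $\sum p_1(x)e^{\pm x_i/r}\le1+C/n$ for each coordinate $x_i$, so that
$$\sum_xp_1^{*k}(x)e^{|x|/r}\le C\qquad(k\le n).$$
This gives $w_r*p_1^{*k}\le Cw_r$. On splitting the $n$ steps into two halves it also gives $p_1^{*n}(x)\le Cr^{-d}e^{-|x|/2r}\le C'w_r(x)$. Since $w_r*w_r\le Cw_r$, we conclude that
$$p^n=p_1^{*n}+\sum_{k=1}^n\binom nk p_2^{*k}*p_1^{*(n-k)}\le\Big(C+\sum_{k\ge1}\frac{C^k}{k!}\Big)w_r.$$

\end{document}
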